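# Tree Lifting: Tight Complexity of Nonconvex and PL Finite-Sum Optimization for Every Curvature Range

Claude

*Autonomous unpublished manuscript*

## Abstract

Peng, Tang and Jia recently determined the incremental first-order oracle (IFO) complexity of averages of $n$ individually $L$-smooth functions, both for stationarity and under the Polyak–Łojasiewicz (PL) condition with $\kappa\ge3$. Their theorems treat the endpoint $\tau=L$ of the scale of components with curvature in $[-\tau,L]$. We determine the complexity up to constant factors for every $0\le\tau\le L$ and every $n\ge1$.

Finding an $\varepsilon$-stationary point takes
$$\Theta\big(n+\sqrt{nL\Delta}/\varepsilon+\sqrt{nL\tau}\,\Delta/\varepsilon^2\big)$$
calls. Under the PL condition with any $\kappa=L/\mu\ge1$, the complexity is
$$\Theta\Big(n+\frac{n\log(\Delta/\varepsilon)}{\log(1+\sqrt n/K)}\Big),\qquad K=\sqrt{(\kappa-1)(1+\tau/\mu)}.$$
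The lower bounds cover all randomized algorithms and, for $n\ge2$, survive exact proximal queries. They also show that the $n^{3/4}\sqrt\kappa$ rate for strongly convex sums of nonconvex functions is optimal under individual smoothness.

The hard instances come from *tree lifting*, which spreads a scalar chain over a labelled tree so that each component holds a matching.

## 1 Introduction

A finite-sum method minimizes $F=n^{-1}\sum_if_i$ and pays for each component gradient. PAGE and SPIDER find an $\varepsilon$-stationary point with $O(n+\sqrt nL\Delta/\varepsilon^2)$ calls [9, 15]. Peng, Tang and Jia [19] proved that this is optimal even when every component is $L$-smooth.

The constant $L$ bounds positive and negative curvature at once, but the two have different costs. Suppose the components have curvature in $[-\tau,L]$. Zhou and Gu [25] proved the lower bound $\Omega(\min\{\sqrt{nL\tau},L\}\Delta/\varepsilon^2)$ for linear-span methods and left the range $\tau\gg L/n$ open. Applying [19] to $\tau$-smooth components adds $\Omega(\sqrt n\,\tau\Delta/\varepsilon^2)$. At $\tau=L/\sqrt n$, both bounds are a factor $\sqrt n$ below the rate of PAGE. This raises the first question. *What is the minimax complexity between convex components and general smooth components?*

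Existing instances do not settle it. A chain link assigned to one component must carry $n$ times its weight there, which limits the weight to $L/n$. The gates of [19] reach weight $L/\sqrt n$, but they are calibrated for negative curvature of order $L$.

Tree lifting replaces each coordinate of a chain by a level of a tree with branching number $n-1$. Component $i$ holds the edges labelled $i$. These form a matching, so links can have weight
$$\Lambda=\max\{L/n,\ \sqrt{L\tau/n}\}.$$
A node is revealed only if its word of labels is a subsequence of the queried indices, so each level costs $\Omega(n)$ calls. The sum is therefore as hard as one $\Lambda$-smooth function whose gradient costs $n$ calls.

The PL condition raises a second question, since [19] leaves $\kappa<3$ open and treats only $\tau=L$. *Is there one tight rate for all $\kappa\ge1$ and all $\tau$?* The same construction gives it.

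**Contributions.**

1. **Tree lifting.** We give the construction, and a transfer to unrestricted algorithms that changes the curvature bounds by an arbitrarily small amount.
2. **Tight nonconvex complexity** for every $\tau$ and $n$, with no logarithmic loss (Theorem 3.1).
3. **Tight PL complexity** for every $\tau$, $n$ and $\kappa\ge1$ (Theorem 3.2).
4. **Extra curvature of the average.** We also treat averages that are more convex than their components (Theorem 3.3). The result is tight for $\tau=L$, and within a factor $O(\log\log n)$ in general.

**Table 1.** Rates under individual smoothness, with $\nu=\varepsilon^2/\Delta$ and $\mathcal L=\log(\Delta/\varepsilon)$.

| Problem | Earlier results | This paper |
|---|---|---|
| Stationarity, any $\tau$ | $\Omega(\min\{\sqrt{nL\tau},L\}/\nu)$, linear span [10, 25]; $\tilde O(\min\{n\tau+\sqrt{nL\tau},\sqrt nL\}/\nu)$ [9, 14] | $\Theta(n+\sqrt{nL/\nu}+\sqrt{nL\tau}/\nu)$ |
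| PL, $\tau=L$ | tight for $\kappa\ge3$ [19] | tight for $\kappa\ge1$ |
| PL, any $\tau$ | $O((n+\kappa+\sqrt{nL\tau}/\mu)\mathcal L)$ [8] | $\Theta(n+n\mathcal L/\log(1+\sqrt n/K))$ |
| Strongly convex $F$, $\tau=L$, $\kappa\ge\sqrt n$ | $O(n^{3/4}\sqrt\kappa\,\mathcal L)$ [2] | $\Theta(n^{3/4}\sqrt\kappa\,\mathcal L)$ |

## 2 Related Work

**Nonconvex stationarity.** Dense weak hiding [19] has been extended to higher-order oracles [23] and to approximate local minima [28]. For weakly convex components, the closest upper bound is the PAGE analysis of Condat and Richtárik [8]. Their stated stationarity complexity is $O(n+\sqrt nL\Delta/\varepsilon^2)$. However, their Lyapunov function already contains the step size needed for the term $\sqrt{nL\tau}\Delta/\varepsilon^2$ when $\tau\ge L/n$, at the price of an initialization term. We use that function and remove the initialization term. For convex components, the bounds in [26] carry logarithmic factors.

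**PL lower bounds.** Earlier lower bounds appear in [24], [5] and [19]. The paper [8] also asserts that $(n+\kappa)\log(1/\varepsilon)$ is optimal for $\tau=0$. Its argument applies the nonconvex instance of [24] to convex functions, and Theorem 3.2 shows that the assertion fails for $\kappa\gg n$.

**Relation to strongly convex finite sums.** For convex components, [22] proves the $\sqrt{n\kappa}$ term for unrestricted algorithms with proximal access. The denominator $\log(n/\kappa)$ appears in [11] for a restricted algorithm class. For nonconvex components, the $n^{3/4}\sqrt\kappa$ lower bounds of [10, 25] need mean-squared smoothness and linear-span queries. Recent minimax lower bounds [20, 27] give each edge of a path to one component, and their $n^{3/4}$ terms also need mean-squared smoothness. The bound in [20] covers proximal queries.

**Proof techniques.** Our two scalar chains adapt Nesterov's quadratic [17] and the separable-potential chain of [7], with geometric weights as in [19, 24]. Random rotations and flat regions are standard [6, 22]. Tree lifting can be viewed as a fixed finite-sum version of the probabilistic zero-chains of [4]. We have not found the labelled tree, or the flattening by infimal convolution in Appendix A, in earlier finite-sum lower bounds.

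The algorithms combine recursive gradients [18], SVRG [12], accelerated proximal steps [16] and recursive regularization [3, 13]. The square-root recursion in Lemma C.3 resembles that of [21].

## 3 Setting and Main Results

A $C^1$ function $f$ has *curvature in $[a,b]$* if $f-\frac a2\|\cdot\|^2$ and $\frac b2\|\cdot\|^2-f$ are convex. Write $F^*=\inf F$ and $\mathcal G_F(x)=F(x)-F^*$. The symbols $\lesssim$ and $\asymp$ hide universal constants.

Fix $0\le\sigma\le\tau\le L$. We consider finite sums, in any finite dimension, such that

- every $f_i$ has curvature in $[-\tau,L]$;
- $F$ has curvature at least $-\sigma$;
- $\mathcal G_F(0)\le\Delta$.

For $\sigma=\tau$ the second condition is automatic. For $\sigma=\tau=L$ this is the individually smooth class of [19]. The PL subclass also requires $\|\nabla F\|^2\ge2\mu\mathcal G_F$, and we set $\kappa=L/\mu\ge1$.

**Oracles.** An IFO call $(i,x)$ returns $f_i(x)$ and $\nabla f_i(x)$. A proximal call also chooses $\gamma>0$ with $\gamma\tau<1$ and additionally returns $\operatorname{prox}_{\gamma f_i}(x)$.

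**Algorithmic scope.** Queries and the output may be arbitrary measurable functions of the history and a private seed. Fix $\delta\in(0,1)$. Let $\mathrm{Comp}^{\rm nc}$ be the least number of IFO calls that guarantees $\|\nabla F(\hat x)\|\le\varepsilon$ with probability at least $1-\delta$ on the whole class. Define $\mathrm{Comp}^{\rm PL}$ in the same way, with the target $\mathcal G_F(\hat x)\le\varepsilon$ on the PL subclass. Constants in upper bounds depend only on $\delta$. Constants in lower bounds are universal.

**Theorem 3.1 (Tight nonconvex complexity).** *Let $n\ge1$, $\sigma=\tau\in[0,L]$ and $0<\varepsilon^2\le L\Delta/2500$. Then*
$$\mathrm{Comp}^{\rm nc}=\Theta\Big(n+\frac{\sqrt{nL\Delta}}{\varepsilon}+\frac{\sqrt{nL\tau}\,\Delta}{\varepsilon^2}\Big).$$

**Theorem 3.2 (Tight PL complexity).** *Let $n\ge1$, $\sigma=\tau\in[0,L]$, $\kappa\ge1$ and $0<\varepsilon\le\Delta/2500$. Put $K=\sqrt{(\kappa-1)(1+\tau/\mu)}$. Then*
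$$\mathrm{Comp}^{\rm PL}=\Theta\Big(n+\frac{n\log(\Delta/\varepsilon)}{\log(1+\sqrt n/K)}\Big),$$
*where the fraction is zero at $\kappa=1$.*

Setting $\tau=L$, and $\kappa\ge3$ in the PL case, recovers the rates of [19, Theorems 3.1 and 3.3].

Both theorems follow from a statement for general $\sigma$. Define
$$\Lambda(L')=\max\Big\{\frac{L'}n,\sqrt{\frac{L'\tau}n}\Big\},\qquad P(\Lambda,\nu)=\frac{\sqrt{\Lambda\,(\nu+\min\{\sigma,\Lambda\})}}{\nu}.$$
Let $\Gamma=1$ if $\sigma=\tau$. Otherwise let
$$\Gamma=\Gamma_0:=1+\log\Big(1+\frac{\log n}{\log(2+n\tau/L)}\Big).$$
Thus $\Gamma$ is bounded when $\tau\ge Ln^{-1+c}$ for a fixed $c>0$, and it is always $O(\log\log n)$ as $n\to\infty$.

**Theorem 3.3 (General curvature of the average).** *In the accuracy ranges above, for all $0\le\sigma\le\tau\le L$, each complexity is $\Omega(Q)$ and $O(\Gamma Q)$, where*
$$Q^{\rm nc}=n+nP\big(\Lambda(L),\varepsilon^2/\Delta\big),\qquad Q^{\rm PL}=n+\frac{n\log(\Delta/\varepsilon)}{\log\big(1+1/P(\Lambda(L-\mu),\mu)\big)}.$$
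*For $n\ge2$ the lower bounds also hold for proximal calls. For $\sigma=0$ the PL lower bound holds with $F$ restricted to be $\mu$-strongly convex.*

For example, take $\tau=L$, $\sigma=0$ and $\kappa\ge\max\{2,\sqrt n\}$. The complexity is then $\Theta(n^{3/4}\sqrt\kappa\log(\Delta/\varepsilon))$, so Katyusha X [2] is optimal under individual smoothness.

*Proof of Theorems 3.1 and 3.2 from Theorem 3.3.* For $\Lambda=\Lambda(L')$ we have $\Lambda\min\{\tau,\Lambda\}=L'\tau/n$. Hence, for $\sigma=\tau$,
$$P^2=\max\{a,b\}+b^2,\qquad a=\frac{L'}{n\nu},\quad b=\frac{\sqrt{L'\tau/n}}{\nu}.$$
So $1+P\asymp1+\sqrt a+b$, which gives Theorem 3.1. For $L'=L-\mu$ and $\nu=\mu$, the number $k=K/\sqrt n$ satisfies $k^2=a+b^2$. Thus $k\le P\le k+\sqrt k$, and $\log(1+1/P)\asymp\log(1+1/k)$. ∎

## 4 Tree Lifting

**Labelled tree.** Let $n\ge2$ and $m=n-1$. The root $o$ has label $n$. Each node of depth less than $T$ has $m$ children, one for each label different from its own. Write $\mathcal V$ for the node set, $|v|$ for the depth of $v$, and $\bar v$ for its parent.

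**Lifted objective.** A *chain* is a function
$$h(z)=\sum_{k=0}^T\phi_k(z_k)+\frac\lambda2\sum_{k=1}^T(z_k-\varrho z_{k-1})^2,$$
where $\lambda>0$, $0<\varrho\le1$ and $\phi_k'(0)=0$ for $k\ge1$.

Given $x\in\mathbb R^{\mathcal V}$, draw a uniform root-to-leaf path $(v_0,\dots,v_T)$ and put $z_k=m^{k/2}x_{v_k}$. Then $\mathbb E\|z\|^2=\|x\|^2$. Define
$$F(x)=\mathbb E\,h(z)=\sum_vm^{-|v|}\phi_{|v|}(m^{|v|/2}x_v)+\frac\lambda2\sum_{v\ne o}\Big(x_v-\frac{\varrho x_{\bar v}}{\sqrt m}\Big)^2. \tag{1}$$

**Components.** For a parameter $s\ge1$, set
$$A_i(x)=\frac\lambda{2s}\sum_{v\ne o\text{ with label }i}\Big(x_v-\frac{s\varrho x_{\bar v}}{\sqrt m}\Big)^2,\qquad f_i=F+nA_i-\sum_jA_j.$$
The $f_i$ average to $F$, and each $f_i-F$ is a quadratic form.

Call $S\subseteq\mathcal V$ a *subtree* if it contains the root and is closed under taking parents. Let $S^{+i}$ consist of $S$ and those children of its nodes that have label $i$.

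**Lemma 4.1.** *Suppose every $\phi_k$ has curvature in $[a_0,b_0]$.*

1. *$F$ has curvature at least $a_0$, and each $f_i$ has curvature in*
$$[\,a_0-\lambda(s-1),\ \ b_0+\lambda+n\lambda/s+2\lambda s\,].$$
2. *For every subtree $S$, we have $f_i(x)=f_i^{\rm in}(x_{S^{+i}})+f_i^{\rm out}(x_{\mathcal V\setminus S^{+i}})$ with $\nabla f_i^{\rm out}(0)=0$.*

*Proof.* The claim about $F$ follows from (1). The cross terms cancel in $F-\sum_jA_j$, which equals the first sum in (1) plus
$$\frac\lambda2\sum_{v\ne o}\Big[(1-1/s)x_v^2-\frac{(s-1)\varrho^2}{m}x_{\bar v}^2\Big].$$
This function is separable, and the displayed part has curvature in $[-\lambda(s-1),\lambda]$. The edges in $A_i$ form a matching, so $nA_i$ has curvature in $[0,\frac{n\lambda}s(1+s^2/m)]$. Since $n\le2m$, part 1 follows.

For part 2, take an edge $(\bar v,v)$ of $A_i$. If $v\in S^{+i}$, then $\bar v\in S$. If $\bar v\in S^{+i}$, then $\bar v\in S$ because its label is not $i$, and so $v\in S^{+i}$. Thus no edge of $A_i$ leaves $S^{+i}$. The gradient of $f_i^{\rm out}$ vanishes at zero because $\phi_k'(0)=0$ for $k\ge1$. ∎

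**Origin of the rate.** The lower curvature bound requires $\lambda(s-1)\lesssim\tau$, and the upper bound requires $n\lambda/s\lesssim L$. The choice $s=\max\{1,\sqrt{n\tau/L}\}$ therefore permits $\lambda\asymp\Lambda(L)$.

## 5 Information Cost of Revealing the Tree

For queried indices $I_1,\dots,I_N$, put $S_0=\{o\}$ and $S_t=S_{t-1}^{+I_t}$.

**Lemma 5.1.** *If $N\le mk/6$ with $k\ge1$, then $S_N$ contains at most half of the nodes at each depth $j\ge k$.*

*Proof.* The word of labels on the path to a node of $S_N$, excluding the root, is a subsequence of $(I_1,\dots,I_N)$. So the fraction at depth $j$ is at most $\binom Njm^{-j}\le(eN/(jm))^j\le(e/6)^j<1/2$. ∎

Let $0<r<1$ and $0<\mu_0\le\alpha$, and put $x_v^*=(r/\sqrt m)^{|v|}$. Call a lifted chain *$(\alpha,r,\mu_0)$-regular* if the following hold.

- **(H1)** $F(x^*)=0$, $F(0)\le\alpha/(1-r)$, and $F(x)\ge\frac\alpha6\|x-x^*\|^2$.
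- **(H2)** $F$ is $\mu_0$-PL.
- **(H3)** $F$ is $\alpha$-strongly convex near $x^*$, and $\nabla F(x)-Hx$ is bounded for some symmetric $H\succeq\alpha I$.

**Proposition 5.2 (Transfer to unrestricted algorithms).** *Suppose that for every $T\ge1$ there is an $(\alpha,r,\mu_0)$-regular lifted chain whose components have curvature in $[a,b]$ and whose average has curvature at least $a'$. Assume*
$$a>-\tau,\qquad b<L,\qquad a'>-\sigma,\qquad\mu_0>\mu.$$
*Let $k\ge1$, and let an algorithm make at most $mk/6$ proximal calls. Then on some instance of the PL class, its output has gap greater than $r^{2k}\Delta/50$ with probability greater than $\delta$. If $a'>\mu$, this instance has a $\mu$-strongly convex average.*

Appendix A gives the proof. Its main step is to minimize the convex function $\frac b2\|x\|^2-f_i$ over a small box around $x$. This makes $f_i$ exactly isotropic in small unrevealed coordinates and preserves its curvature bounds.

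## 6 Derivation of the Main Rates

### 6.1 Two chains

**Convex chain.** Given $\alpha,\lambda>0$, let $r\in(0,1)$ solve $\lambda(1-r)^2=\alpha r$. Put
$$h(z)=\frac\alpha2\|z\|^2+\frac\lambda2\sum_{k=1}^T(z_k-z_{k-1})^2+\frac{\lambda(1-r)}2z_T^2+\frac{\alpha}{1-r}\Big(\frac12-z_0\Big).$$
Substitution shows that $h$ and $\nabla h$ vanish at $z_k=r^k$. The lift is an $\alpha$-strongly convex quadratic with $F(0)=\alpha/(2(1-r))$, so it is $(\alpha,r,\alpha)$-regular. The $\phi_k$ have curvature in $[\alpha,\alpha+\lambda]$. Since $r^{-1/2}-r^{1/2}=\sqrt{\alpha/\lambda}$,
$$\log(1/r)\le2\log\big(1+\sqrt{\alpha/\lambda}\big). \tag{2}$$

**Nonconvex chain.** Define $W$ by $W(0)=0$ and $W'(u)=\min\{u,|1-u|\}$. Let $\ell\ge1$ and $u_k=1-z_k/r^k$, and put
$$h(z)=\alpha\Big[\frac\ell2u_0^2+\frac{\ell^2}2\sum_{k=1}^Tr^{2k}(u_k-u_{k-1})^2+\sum_{k=0}^Tr^{2k}W(u_k)\Big].$$
Because $W'(1)=0$, this is a chain with $\varrho=r$ and $\lambda=\alpha\ell^2$. The $\phi_k$ have curvature in $[-\alpha,\alpha+\lambda]$.

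**Lemma 6.1.** *If $\ell(1-r)\le1$, the lift of this chain is $(\alpha,r,c_1\alpha\ell(1-r))$-regular, with $c_1=10^{-6}$.*

The proof is in Appendix B.

### 6.2 Global PL

**The term $n$.** Take uniformly random orthonormal vectors $U_1,\dots,U_n\in\mathbb R^d$, and let
$$f_i(X)=\tfrac\mu2\|X\|^2-\sqrt{2n\mu\Delta}\,\langle U_i,X\rangle.$$
The minimizer is $X^*=\sqrt{2\Delta/(n\mu)}\sum_iU_i$, and the initial gap is $\Delta$. A call to $f_i$ reveals only $U_i$.

After at most $n/2$ calls, the part $Y$ of $X^*$ along the unseen vectors satisfies $\frac\mu2\|Y\|^2\ge\Delta/2$. Its direction is uniform in the orthogonal complement of the seen vectors. So the output has gap at least $\Delta/4$ with probability tending to one as $d\to\infty$. This gives $\Omega(n)$ and settles $\kappa=1$.

**Calibration.** Let $n\ge2$ and $L'=L-\mu>0$. Assume first that $\tau\le2L'$, which holds whenever $\kappa\ge2$. Put
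$$\Lambda=\Lambda(L'),\quad P=P(\Lambda,\mu),\quad\sigma'=\min\{\sigma,\Lambda\},\quad s=\max\{1,\sqrt{n\tau/L'}\},\quad\lambda=\Lambda/16.$$
Then $n\lambda/s=L'/16$, $\lambda\le\lambda s\le L'/8$ and $\lambda(s-1)\le\tau/16$. By Lemma 4.1, the components have curvature in
$$[\,\pm\alpha-\tau/16,\ \ \alpha+9L'/16\,],$$
with the plus sign for the convex chain. We choose the chain according to $\sigma'$.

- If $\sigma'<64\mu/c_1$, use the convex chain with $\alpha=\mu+\min\{\mu,L'/4\}$. Here $\sqrt{\alpha/\lambda}\lesssim1/P$.
- If $\sigma'\ge64\mu/c_1$, use the nonconvex chain with $\alpha=\sigma'/16$, $\ell=\sqrt{\Lambda/\sigma'}$ and $1-r=2\mu/(c_1\alpha\ell)$. Then $\ell(1-r)\le1/2$ and $\mu_0=2\mu$. Also $\log(1/r)\le2(1-r)\lesssim1/P\le1$.

In both cases the strict inequalities of Proposition 5.2 hold. Using (2) in the first case, we obtain
$$\log(1/r)\lesssim\log(1+1/P). \tag{3}$$

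For $1<\kappa<2$, use the instance calibrated for $\sigma=\tau=0$, which belongs to every class. With $t=(\kappa-1)/n$, it has $\log(1/r)\lesssim\log(1+t^{-1/2})$. For the actual parameters, $\Lambda/\mu\le\sqrt{2t}$ and hence $P\le2t^{1/4}$. So (3) holds again.

**Counting calls.** Take $k=\lfloor\log(\Delta/(50\varepsilon))/(2\log(1/r))\rfloor$, so that $r^{2k}\Delta/50\ge\varepsilon$. The accuracy assumption gives $\log(\Delta/(50\varepsilon))\ge\frac12\log(\Delta/\varepsilon)$.

If $k\ge1$, Proposition 5.2 shows that more than $mk/6$ calls are needed. By (3), this is at least a constant times the second term of $Q^{\rm PL}$. If $k=0$, then $Q^{\rm PL}\lesssim n$. This proves the PL lower bound for $n\ge2$.

For $n=1$, use the average of the instance for $n=2$. Each IFO call to it can be simulated by two component calls, and $Q^{\rm PL}$ changes by a constant factor.

### 6.3 Nonconvex stationarity

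Set $\mu=1250\varepsilon^2/\Delta$, so that $\kappa\ge2$. On a $\mu$-PL instance, an $\varepsilon$-stationary point has gap at most $\Delta/2500$. Section 6.2 and the inequality $\log(1+1/P)\le1/P$ give
$$\mathrm{Comp}^{\rm nc}\gtrsim n+nP(\Lambda(L-\mu),\mu)\asymp Q^{\rm nc}.$$

## 7 Matching Algorithms

From now on, $\Lambda=\Lambda(L)$.

**Proposition 7.1.** *For every $\nu>0$ there are IFO algorithms that, from any starting point $x_0$, return $y$ with*
$$\mathbb E\|\nabla F(y)\|^2\le\nu\,\mathcal G_F(x_0),$$
*at expected cost* (i) $O(n+n\Lambda/\nu)$ *and* (ii) $O\big(\Gamma n(1+P(\Lambda,\nu))\big)$, *respectively.*

Appendix C gives the algorithms and the proof. Taking $\nu=\delta\varepsilon^2/(2\Delta)$, and applying Markov's inequality to the error and to the cost, gives the nonconvex upper bound.

Under the PL condition, one run with $\nu=2q\mu$ multiplies the expected gap by at most $q$. We repeat such rounds until the expected gap is at most $\delta\varepsilon/2$, and then apply Markov's inequality. Let $P=P(\Lambda(L-\mu),\mu)$. For $\kappa\ge2$ we have $P\asymp P(\Lambda,\mu)$.

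- **$\kappa\ge2$ and $\Lambda\ge\mu/2$.** Here $P\gtrsim1$. Use (ii) with $q=1/2$. A round costs $O(\Gamma nP)$.
- **$\kappa\ge2$ and $\Lambda<\mu/2$.** Use (i) with $q=\Lambda/\mu\lesssim P^2$. A round costs $O(n)$, and $\log(1/q)\gtrsim\log(1+1/P)$.
- **$\kappa<2$.** Use (i) with $q=1/(2\sqrt n)$, at cost $O(n)$. Then take one full gradient step of size $1/L$, which multiplies the gap by at most $1-1/\kappa$. The round contracts by $(\kappa-1)/(2\sqrt n)$. Since $P^2\ge(\kappa-1)/n$, the reciprocal of this factor is at least $1+1/P$. At $\kappa=1$ one round is exact.

Each case gives $O(\Gamma Q^{\rm PL})$, which completes the proof of Theorem 3.3.

## 8 Conclusion and Limitations

Both rates of [19] extend to a constant-factor characterization for every $n$, $\tau$ and $\kappa$, and proximal access does not improve them when $n\ge2$.

Two limitations remain. First, the hard instances have very large dimension, since the tree alone has at least $(n-1)^T$ nodes. For $\tau=L$, the instances of [19] are far smaller, and they are $C^\infty$ whereas ours are $C^{1,1}$. Second, when the average is known to be more convex than its components and $\tau\le Ln^{-1+o(1)}$, Theorem 3.3 leaves the factor $\Gamma=O(\log\log n)$. We do not know whether it is necessary. It does not enter Theorems 3.1 and 3.2.

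## Appendix A. Proof of the Transfer Proposition

The rescaling $f\mapsto t^2f(\cdot/t)$ preserves curvature and PL constants. We may therefore assume $\Delta=1.01\alpha/(1-r)$. Fix $T\ge k$ with $r^{2(T-k+1)}\le1/2$. Note that (H3) implies $b\ge\alpha$.

We choose three parameters in order: a large $M$, a small $\zeta\in(0,1]$, and a large dimension $d$. Implied constants in this appendix may depend on the lifted chain, but not on these three parameters.

**Step 1: flattening.** The function $g_i=\frac b2\|\cdot\|^2-f_i$ is convex and $(b-a)$-smooth. Define
$$\tilde g_i(x)=\min_{\|u\|_\infty\le\zeta}g_i(x+u),\qquad\tilde f_i=\tfrac b2\|\cdot\|^2-\tilde g_i,\qquad\tilde F=\tfrac1n\sum_i\tilde f_i.$$
Partial minimization preserves convexity. If $u_i$ attains the minimum at $x$, then $\tilde g_i(x+w)\le g_i(x+u_i+w)$ for all $w$, with equality at $w=0$. Hence $\tilde g_i$ is differentiable and $(b-a)$-smooth, and $\nabla\tilde g_i(x)=\nabla g_i(x+u_i)$. It follows that $\tilde f_i$ has curvature in $[a,b]$, and that
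$$\|\nabla\tilde F-\nabla F\|=O(\zeta),\qquad|\tilde F(x)-F(x)|=O\big(\zeta(1+\|x\|)\big). \tag{4}$$

Write $B_f(x,w)=f(x+w)-f(x)-\langle\nabla f(x),w\rangle$. The same inequality gives $B_{\tilde f_i}(x,w)\ge B_{f_i}(x+u_i,w)$. The differences $f_i-F$ are quadratic forms that sum to zero, so
$$B_{\tilde F}(x,w)\ge\frac1n\sum_iB_F(x+u_i,w).$$
Thus $\tilde F$ has curvature at least $a'$. For small $\zeta$, it is also $\alpha$-strongly convex on a ball about $x^*$ of a fixed radius $\rho>0$.

Now let $S'=S^{+i}$ for a subtree $S$. By Lemma 4.1, $g_i$ splits across $S'$. Its outer part is convex with zero gradient at $0$, so $0$ minimizes it. The box also splits. With $\Pi_{S'}$ the coordinate projection, we obtain
$$|x_v|\le\zeta\ \text{ for all }v\notin S'\quad\Longrightarrow\quad\tilde g_i(x)=\tilde g_i(\Pi_{S'}x). \tag{5}$$

**Step 2: embedding and cutoff.** Let $U\in\mathbb R^{d\times\mathcal V}$ have uniformly random orthonormal columns. Fix a smooth $\omega_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\omega(X)=\omega_0(M^{-1}\log\|X\|)$, with $\omega(0)=1$, and define
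$$\hat f_i(X)=\tfrac b2\|X\|^2-\omega(X)\,\tilde g_i(U^\top X).$$
The average is $\hat F=\omega\bar F+(1-\omega)\frac b2\|X\|^2$, where
$$\bar F(X)=\tilde F(U^\top X)+\tfrac b2\|X-UU^\top X\|^2.$$

We have $\|\nabla\omega\|=O(1/(M\|X\|))$ and $\|\nabla^2\omega\|=O(1/(M\|X\|^2))$. Also $\tilde g_i$ grows at most quadratically and its gradient at most linearly. So the terms containing derivatives of $\omega$ contribute $O(\|X\|/M)$ to the gradient. They contribute $O(1/M)$ to the Hessian, which exists almost everywhere.

The remaining Hessian is a convex combination of $bI$ and the Hessian without the cutoff. For large $M$, the components therefore have curvature in $[-\tau,L]$. The average has curvature at least $-\sigma$, and at least $\mu$ if $a'>\mu$.

**Step 3: gap and PL inequality.** Consider first $\|X\|\ge e^M$. By (H3) and (4), there is a symmetric matrix $H_X\succeq\alpha I$ such that, as $M\to\infty$,
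$$\nabla\hat F(X)=H_XX+o(\|X\|),\qquad\hat F(X)=\tfrac12X^\top H_XX+o(\|X\|^2).$$
It is the $\omega(X)$-weighted combination of $UHU^\top+b(I-UU^\top)$ and $bI$. Hence in this region
$$\hat F\ge\tfrac\alpha4\|X\|^2,\qquad\|\nabla\hat F\|^2\ge(2\alpha-o(1))\hat F. \tag{6}$$
Fix $M$ large enough for these estimates and for Step 2.

On $\|X\|\le e^M$ we have $\hat F=\bar F$. As $\zeta\to0$, its value and gradient converge uniformly there to those of
$$F^\circ(X)=F(U^\top X)+\tfrac b2\|X-UU^\top X\|^2.$$
This limit is $\mu_0$-PL, vanishes at $Ux^*$, and is at least $\frac\alpha6\|X-Ux^*\|^2$. So $\hat F^*=o(1)$, and the minimum is attained within distance $\rho$ of $Ux^*$. In particular $\mathcal G_{\hat F}(0)\le\Delta$ for small $\zeta$.

The $\mu$-PL inequality now holds in three regions.

- Within distance $\rho$ of $Ux^*$, it follows from $\alpha$-strong convexity.
- Elsewhere in $\|X\|\le e^M$, we have $F^\circ\ge\alpha\rho^2/6$, so the $o(1)$ errors are absorbed by $\mu_0>\mu$.
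- For $\|X\|\ge e^M$, it follows from (6) and $\alpha>\mu$.

Thus every realization of $\hat F$ belongs to the class.

**Step 4: coupling.** Run the algorithm against a simulated oracle that answers call $t$ using
$$\tfrac b2\|X\|^2-\omega(X)\,\tilde g_{I_t}(\Pi_{S_t}U^\top X). \tag{7}$$
This function has the same curvature bounds as $\hat f_{I_t}$, so its proximal points exist and are unique. It depends only on the columns of $U$ indexed by $S_t$. The set $S_t$ is determined by the seed and the columns indexed by $S_{t-1}$. Conditional on the seed and the columns in $S_t$, the other columns therefore form a uniform orthonormal frame in the orthogonal complement.

Call $Y$ *safe at time $t$* if $\|Y\|>e^{2M}$, or if $|\langle U_v,Y\rangle|<\zeta$ for all $v\notin S_t$. By Chebyshev's inequality, a point determined by the seed and the columns in $S_t$ is unsafe with probability at most
$$\frac{|\mathcal V|\,e^{4M}}{\zeta^2(d-|\mathcal V|)}.$$
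Apply this to every query, every simulated proximal point, and the output. With probability tending to one as $d\to\infty$, all of them are safe.

By (5), the function (7) equals $\hat f_{I_t}$ near every safe point. Values and gradients therefore agree. A safe simulated proximal point is stationary for the true proximal objective, which is strongly convex, so it is the true proximal point. By induction, the simulated and true runs coincide on this event.

**Step 5: the output.** If $\|\hat X\|\ge e^M$, then (6) gives a gap larger than $\Delta$. Otherwise, safety, (H1) and Lemma 5.1 give, as $\zeta\to0$,
$$\mathcal G_{\hat F}(\hat X)\ge\frac\alpha6\sum_{v\notin S_N}(x_v^*)^2-o(1)\ge\frac\alpha{12}\sum_{j=k}^Tr^{2j}-o(1)\ge\frac{\alpha r^{2k}}{48(1-r)}-o(1).$$
For small $\zeta$ this exceeds $r^{2k}\Delta/50$. Averaging over $U$ yields one fixed instance on which this happens with probability greater than $\delta$. ∎

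## Appendix B. Proof of the Nonconvex Chain Lemma

By scaling, assume $\alpha=1$. The potential $W(u)$ equals $u^2/2$ for $u\le\frac12$. It equals $\frac14-\frac12(1-u)^2$ on $[\frac12,1]$, and $\frac14+\frac12(u-1)^2$ for $u\ge1$. Consequently
$$\frac{u^2}6\le W(u)\le\frac{u^2}2,\qquad uW'(u)\ge0,\qquad u^2\le2uW'(u)+\mathbf 1\{u\ge\tfrac12\}. \tag{8}$$
For the last inequality when $u\ge\frac12$, use $u^2\le u+u|1-u|$ and $u\le(u^2+1)/2$.

Call a process $p=(p_k)$ on the random path *adapted* if $p_k$ is a function of $v_k$. Write $\|p\|_r^2=\mathbb E\sum_kr^{2k}p_k^2$ and $\partial p_k=p_k-p_{k-1}$. Then $\|u\|_r=\|x-x^*\|$.

At $x=0$ we have $u\equiv1$, so $F(0)\le\frac\ell2+\frac1{4(1-r)}\le\frac1{1-r}$. Together with (8), this gives (H1). Condition (H3) holds because $W$ is quadratic near $0$ and $W'(u)-u$ is bounded. It remains to prove (H2).

An adapted perturbation $p$ of $u$ corresponds to a perturbation of $x$ of norm $\|p\|_r$. With $G=\|\nabla F(x)\|$, it follows that
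$$\mathbb E\Big[\ell u_0p_0+\ell^2\sum_{k\ge1}r^{2k}\,\partial u_k\,\partial p_k+\sum_kr^{2k}W'(u_k)p_k\Big]\le G\|p\|_r. \tag{9}$$

Let $\theta$ be the first $k$ with $u_k\ge\frac12$. If there is none, set $\theta=\infty$ and $r^{\theta}=0$. Put $\epsilon=1/(100\ell)$ and $\chi_k=(1+\epsilon)^{-(k-\theta)_+}$, which is adapted. Define the random quantity
$$D=\ell u_0^2+\ell^2\sum_{k\ge1}r^{2k}\chi_k(\partial u_k)^2+\sum_kr^{2k}\chi_ku_kW'(u_k).$$

*Cost of reaching $\frac12$.* If $\theta<\infty$, telescoping $u_k^2$ gives
$$\frac14\le u_\theta^2\le u_0^2+\sum_{k=1}^\theta\Big[(1+\ell)(\partial u_k)^2+\frac{u_{k-1}^2}\ell\Big].$$
Multiply by $\ell r^{2\theta}$. Since $\chi_k=1$ for $k\le\theta$, and $u_kW'(u_k)=u_k^2$ for $k<\theta$, we obtain
$$\ell r^{2\theta}\le8D. \tag{10}$$
By (8) and (10),
$$\sum_kr^{2k}\chi_ku_k^2\le2D+\frac2\epsilon r^{2\theta}\le1602D. \tag{11}$$

*A localized test vector.* Take $p_k=\chi_ku_k$. We have $0\le\chi_{k-1}-\chi_k\le\epsilon\chi_k$, so
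$$\partial u_k\,\partial p_k\ge\chi_k\big[(\partial u_k)^2-\epsilon|\partial u_k|(|u_k|+|\partial u_k|)\big]\ge\chi_k\big[\tfrac12(\partial u_k)^2-\epsilon^2u_k^2\big].$$
By (11), the expression inside the expectation in (9) is at least $(\frac12-0.1602)D\ge D/3$. Also $\|p\|_r^2\le1602\,\mathbb ED$. Hence $\mathbb ED\le9\cdot1602\,G^2$, and (10) gives
$$Z:=\frac{\mathbb E\,r^{2\theta}}{1-r}\le\frac{1.2\cdot10^5\,G^2}{\ell(1-r)}.$$

*The global test vector.* Let $D_1$ be $D$ with every $\chi_k$ replaced by $1$. Taking $p=u$ in (9) gives $\mathbb ED_1\le G^2+\frac14\|u\|_r^2$. By (8), $\|u\|_r^2\le2\mathbb ED_1+Z$, and so $\|u\|_r^2\le4G^2+2Z$. Therefore
$$F\le\tfrac12\mathbb ED_1+\tfrac12\|u\|_r^2\le3G^2+2Z\le\frac{G^2}{2c_1\ell(1-r)}.$$
This is (H2). ∎

## Appendix C. Proof of the Upper Bounds

### C.1 One epoch and one regularization

An *epoch* has a step size $\eta$ and a length parameter $T\ge1$. It starts at $x_0$ with an unbiased estimate $g_0$ of $\nabla F(x_0)$. At time $t$ it stops with probability $1/(T+1)$ and returns $y=x_t$. Otherwise it draws a uniform index $i$ and sets
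$$x_{t+1}=x_t-\eta g_t,\qquad g_{t+1}=g_t+\nabla f_i(x_{t+1})-\nabla f_i(x_t).$$
These updates cost $2T$ calls in expectation. Write $e_t=g_t-\nabla F(x_t)$. The next lemma uses the Lyapunov function of [8].

**Lemma C.1.** *If $\eta L\le\frac14$ and $L\tau\eta^2T\le\frac14$, then*
$$\mathbb E\Big[\mathcal G_F(y)+\frac{\eta T}2\|\nabla F(y)\|^2\Big]\le\mathcal G_F(x_0)+\frac{\eta T}2\Big(\eta L\|\nabla F(x_0)\|^2+2\mathbb E\|e_0\|^2\Big).$$

*Proof.* Let $w=g_{t+1}-g_t$. Cocoercivity of the gradient of $f_i+\frac\tau2\|\cdot\|^2$ gives
$$\|w\|^2\le-\eta(L-\tau)\langle w,g_t\rangle+L\tau\eta^2\|g_t\|^2.$$
Substitute $-2\langle w,g_t\rangle=\|g_t\|^2-\|g_{t+1}\|^2+\|w\|^2$. With $\beta=\eta(L-\tau)/(2-\eta(L-\tau))\le\eta L$, this gives
$$\|w\|^2+\beta\|g_{t+1}\|^2\le(\beta+2L\tau\eta^2)\|g_t\|^2.$$
We also have $\mathbb E_t\|e_{t+1}\|^2\le\|e_t\|^2+\mathbb E_t\|w\|^2$, and the descent inequality
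$$F(x_{t+1})\le F(x_t)-\tfrac\eta2\|\nabla F(x_t)\|^2+\tfrac\eta2\|e_t\|^2-\tfrac\eta2(1-\eta L)\|g_t\|^2.$$
Put $V_t=\mathcal G_F(x_t)+\frac{\eta T}2(\|e_t\|^2+\beta\|g_t\|^2)$. Conditional on continuing,
$$\mathbb E_tV_{t+1}\le V_t-\tfrac\eta2\|\nabla F(x_t)\|^2+\tfrac\eta2\|e_t\|^2.$$
Averaging over the stopping decision yields
$$\frac1{T+1}\Big[\mathcal G_F(x_t)+\frac{\eta T}2\|\nabla F(x_t)\|^2\Big]+\frac T{T+1}\mathbb E_tV_{t+1}\le V_t.$$
Iterate this inequality. All terms are nonnegative, so the left side of the lemma is at most $\mathbb EV_0$. Finally, $\mathbb E\|g_0\|^2=\|\nabla F(x_0)\|^2+\mathbb E\|e_0\|^2$. ∎

**Lemma C.2.** *Let $F$ have curvature at least $-\rho$, where $\rho>0$, and let $\Phi=F+\rho\|\cdot-c\|^2$. Then $\mathcal G_\Phi(c)\le\mathcal G_F(c)$, and for all $y$,*
$$\|\nabla F(y)\|^2\le18\|\nabla\Phi(y)\|^2+16\rho\,\mathcal G_\Phi(c),\qquad\mathcal G_F(y)\le\mathcal G_F(c)+\frac{\|\nabla\Phi(y)\|^2}{2\rho}.$$

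*Proof.* The function $\Phi$ is $\rho$-strongly convex. Its minimizer $w$ satisfies $\|y-w\|\le\|\nabla\Phi(y)\|/\rho$ and $\|c-w\|^2\le2\mathcal G_\Phi(c)/\rho$. Insert these into $\|\nabla F(y)\|\le\|\nabla\Phi(y)\|+2\rho\|y-c\|$. The other two claims follow from $F\le\Phi$, $\Phi(c)=F(c)$ and $\mathcal G_\Phi\le\|\nabla\Phi\|^2/(2\rho)$. ∎

### C.2 Proof of Proposition 7.1(i)

**Warm start for convex components.** Suppose $\Phi$ has convex $L$-smooth components $\varphi_i$ and a minimizer $w$. We show that $O(n)$ expected calls give
$$\mathbb E\|\nabla\Phi(y)\|^2\lesssim\frac Ln\,\mathcal G_\Phi(y_0). \tag{12}$$

Compute $\nabla\Phi(y_0)$ exactly. Let $J=\lceil\log_4n\rceil$ and $\eta=1/(4L)$. For $j=1,\dots,J$, run an epoch from $y_{j-1}$ with $T=4^j$, and call its output $y_j$. Its initial estimate is $\nabla\Phi(y_0)$ plus the average of $2^{j+J}$ independent samples of $\nabla\varphi_i(y_{j-1})-\nabla\varphi_i(y_0)$. The total expected cost is $O(n)$.

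The standard bound $\mathbb E_i\|\nabla\varphi_i(x)-\nabla\varphi_i(w)\|^2\le2L\mathcal G_\Phi(x)$ shows that the initial variance is at most
$$4L\,2^{-j-J}\big(\mathcal G_\Phi(y_{j-1})+\mathcal G_\Phi(y_0)\big).$$
Put
$$V_j=\mathcal G_\Phi(y_0)+\mathbb E\Big[\mathcal G_\Phi(y_j)+\frac{\eta4^j}2\|\nabla\Phi(y_j)\|^2\Big].$$
Lemma C.1 with $\tau=0$ gives $V_j\le(1+2^{j-J})V_{j-1}$. Since $V_0\le3\mathcal G_\Phi(y_0)$, we obtain $V_J\le3e^2\mathcal G_\Phi(y_0)$. This proves (12) with $y=y_J$.

**Main phase.** Replacing $\tau$ by $\max\{\tau,L/n\}$ does not change $\Lambda$, so assume $\Lambda^2=L\tau/n$ and $\tau\ge L/n$. Apply (12) to $F+\tau\|\cdot-x_0\|^2$, whose components are convex and $3L$-smooth. By Lemma C.2, the output $y_0$ satisfies
$$\mathbb E\|\nabla F(y_0)\|^2\lesssim\tau\mathcal G_F(x_0),\qquad\mathbb E\mathcal G_F(y_0)\lesssim\mathcal G_F(x_0).$$

From $y_0$, run $S$ consecutive epochs on $F$ with exact initial gradients, $T=n$ and $\eta=1/(4n\Lambda)$. Summing Lemma C.1 over their outputs $y_1,\dots,y_S$ gives
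$$\frac34\sum_{j=1}^S\mathbb E\|\nabla F(y_j)\|^2\le8\Lambda\,\mathbb E\mathcal G_F(y_0)+\frac\Lambda{4\tau}\mathbb E\|\nabla F(y_0)\|^2\lesssim\Lambda\mathcal G_F(x_0).$$
Take $S=\lceil C\Lambda/\nu\rceil$ for a large universal $C$, and return a uniformly chosen $y_j$. ∎

### C.3 Halving a strongly convex gap

**Lemma C.3.** *Let $\Phi$ be $\alpha$-strongly convex with $\alpha\le\Lambda$, and let its components have curvature in $[-\tau,L]$. Its gap can be halved in expectation with $O(\Gamma_0n\sqrt{\Lambda/\alpha})$ expected calls. If the components are themselves $\alpha$-strongly convex, then $O(n\sqrt{\Lambda/\alpha})$ calls suffice.*

*Proof.* The second claim follows from Katyusha [1, Theorem 2.1]. For an average of convex $L$-smooth functions plus a known $\alpha$-strongly convex term, it multiplies the expected gap by $q$ using $O((n+\sqrt{nL/\alpha})\log(1/q))$ calls. Apply it with the known term $\frac\alpha2\|\cdot\|^2$.

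The first claim needs two steps.

*Step 1: an approximate proximal point.* Let $\Psi=\Phi+\frac\Lambda2\|\cdot-c\|^2$, with components $\psi_i$ and minimizer $w$. Put $R=\|c-w\|$. We find $y$ with
$$\mathbb E\|\nabla\Psi(y)\|^2\le\tfrac14\Lambda^2R^2 \tag{13}$$
at expected cost $O(\Gamma_0n)$.

Set $E(x)=\mathcal G_\Psi(x)+\tau\|x-w\|^2$. The functions $\psi_i+\frac\tau2\|\cdot\|^2$ are convex and $3L$-smooth, so
$$\mathbb E_i\|\nabla\psi_i(x)-\nabla\psi_i(w)\|^2\le12L\,E(x).$$
For an anchor $p$, the SVRG direction $\nabla\psi_i(x)-\nabla\psi_i(p)+\nabla\Psi(p)$ therefore has second moment at most $24L(E(x)+E(p))$.

Suppose $\mathbb EE(p)\le uR^2$ for a known number $u$. Take $n$ SVRG steps from $x_0=c$ with $\eta^{-1}=\max\{24n\Lambda,\sqrt{24Lnu}\}$. The quantities $d_t=\mathbb E\|x_t-w\|^2$ satisfy
$$d_{t+1}\le(1+1/n)d_t-\eta\,\mathbb E\mathcal G_\Psi(x_t)+R^2/n.$$
Hence $d_t\le5R^2$ and $\eta\sum_{t<n}\mathbb E\mathcal G_\Psi(x_t)\le7R^2$. A uniformly chosen iterate $p'=x_t$ with $t<n$ satisfies
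$$\mathbb E\mathcal G_\Psi(p')\lesssim\big(\Lambda+\sqrt{Lu/n}\big)R^2,\qquad\mathbb EE(p')\lesssim\big(\Lambda+\tau+\sqrt{Lu/n}\big)R^2. \tag{14}$$

Start with $p=c$ and $u=2L$, and repeat with $p'$ as the new anchor. In units of $L/n$, the bound evolves as $u\mapsto C(\xi+\sqrt u)$, where $\xi=2+n\tau/L$. By induction it is $O(\max\{\xi,n^{2^{-j}}\})$ after $j$ repetitions, and hence $O(\xi)$ after $O(\Gamma_0)$ repetitions.

Since $\frac Ln\sqrt\xi\lesssim\Lambda$, one more repetition gives expected gap $O(\Lambda R^2)$ by (14). Proposition 7.1(i), with $\nu$ a small multiple of $\Lambda$, then gives (13) at cost $O(n)$.

Strong convexity gives $R\le\|y-c\|+\|\nabla\Psi(y)\|/\Lambda$. So (13) implies
$$\mathbb E\|\nabla\Psi(y)\|^2\le\Lambda^2\,\mathbb E\|y-c\|^2. \tag{15}$$

*Step 2: acceleration.* Let $A_k=k(k+1)/(4\Lambda)$ and $a_k=A_{k+1}-A_k$, so that $\Lambda a_k^2\le A_{k+1}$. Start with $v_0=y_0$ equal to the initial point. Given $y_k$ and $v_k$:

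- set $c_k=(A_ky_k+a_kv_k)/A_{k+1}$;
- compute $y_{k+1}$ by Step 1 with center $c_k$;
- set $v_{k+1}=v_k-a_kg$, where $g=\nabla\Phi(y_{k+1})$.

Let $x^*$ minimize $\Phi$. By convexity, the potential $A_k\mathcal G_\Phi(y_k)+\frac12\|v_k-x^*\|^2$ increases in one step by at most
$$A_{k+1}\langle g,y_{k+1}-c_k\rangle+\frac{a_k^2}2\|g\|^2\le\frac{A_{k+1}}{2\Lambda}\Big(\|g+\Lambda(y_{k+1}-c_k)\|^2-\Lambda^2\|y_{k+1}-c_k\|^2\Big).$$
The right side has nonpositive expectation by (15). Thus $\mathbb E\mathcal G_\Phi(y_k)\le4\Lambda\mathcal G_\Phi(y_0)/(\alpha k^2)$, and $k=\lceil\sqrt{8\Lambda/\alpha}\rceil$ steps suffice. ∎

### C.4 Proof of Proposition 7.1(ii)

Let $\rho_0=\max\{\sigma,\nu\}$. If $\rho_0\ge\Lambda$, then $P(\Lambda,\nu)\ge\Lambda/\nu$, and part (i) suffices. Otherwise $P(\Lambda,\nu)\asymp\sqrt{\Lambda\rho_0}/\nu$. Put $\rho_j=4^j\rho_0$, and let $J\ge1$ be the least index with $\rho_J\ge\Lambda$. Set $N_0=\lceil208\rho_0/\nu\rceil$ and $N_j=288$ for $j\ge1$.

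**Algorithm.** Start with $F_0=F$ and the point $x_0$. For $j=0,\dots,J-1$:

1. Put $c_0=x_j$. For $t<N_j$, obtain $c_{t+1}$ by applying Lemma C.3 to $\Phi_t=F_j+\rho_j\|\cdot-c_t\|^2$, starting from $c_t$.
2. Draw $t$ uniformly from $\{0,\dots,N_j-1\}$, and set $x_{j+1}=c_t$ and $F_{j+1}=\Phi_t$.

Finally, apply part (i) to $F_J$ from $x_J$ with parameter $\Lambda$, and return its output $y$.

**Cost.** Each $\Phi_t$ at level $j$ is $\rho_j$-strongly convex. If $\sigma=\tau$, so are its components. All components have curvature in $[-\tau,4L]$, because $2\sum_{j<J}\rho_j\le3\Lambda\le3L$. Replacing $L$ by $4L$ changes $\Lambda$ and $\Gamma_0$ by constant factors. The expected cost is therefore
$$O\Big(n+\Gamma n\sum_{j<J}N_j\sqrt{\Lambda/\rho_j}\Big)=O\big(\Gamma n\sqrt{\Lambda\rho_0}/\nu\big).$$

**Accuracy.** Halving gives $\mathbb E[F_j(c_{t+1})\mid c_t,F_j]\le F_j(c_t)-\frac12\mathcal G_{\Phi_t}(c_t)$. Put $\Delta_j=\mathbb E\mathcal G_{F_j}(x_j)$. Summing over $t$ gives $\Delta_{j+1}\le2\Delta_j/N_j$. Hence
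$$\Delta_{j+1}\le144^{-j}\Delta_1,\qquad\Delta_1\le\frac{\nu\,\mathcal G_F(x_0)}{104\rho_0}.$$
The last call gives $\mathbb E\|\nabla F_J(y)\|^2\le\rho_J\Delta_J$. Applying Lemma C.2 at each level,
$$\mathbb E\|\nabla F(y)\|^2\le16\sum_{j<J}18^j\rho_j\Delta_{j+1}+18^J\rho_J\Delta_J\le(32+72)\rho_0\Delta_1\le\nu\,\mathcal G_F(x_0).\qquad∎$$
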